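\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\m{\mathbf{m}}
\def\one{\mathbf{1}}
\def\Res{\mathrm{Res}}

\begin{document}

\title[Complete Spectral Invariants of Uniform Hypergraphs]
{Characteristic Polynomials as Complete Invariants of Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge 3$, we prove that the characteristic polynomial of the adjacency tensor of a sufficiently large blow-up determines a $k$-uniform hypergraph up to isomorphism. We also prove that a large complete $k$-uniform hypergraph remains determined by its spectrum after deleting a blow-up, of polynomial size, of an arbitrary hypergraph ($k\ge4$), or the $k$-th power of an arbitrary graph ($k\ge 7$). These statements all fail for $k=2$. The proofs use product formulas for resultants and a recolouring game which describes the monodromy of eigenvectors.
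\end{abstract}

\maketitle

\section{Introduction}

Eigenvalues of tensors go back to Qi \cite{Qi} and Lim \cite{Lim}. They are the roots of a resultant, called the characteristic polynomial of the tensor. Cooper and Dutle \cite{CD} applied this notion to the adjacency tensor of a $k$-uniform hypergraph. Two basic problems have been studied since then: how to compute this polynomial, and how much of the hypergraph it determines.

The first problem has been solved for several families. Bao, Fan, Wang and Zhu \cite{BFWZ} treated starlike hypergraphs by the Poisson formula and a chip-firing game. Later formulas cover complete $3$-uniform hypergraphs \cite{Zh}, hypertrees \cite{LSF}, power hypergraphs \cite{CDB} and sunflowers \cite{BCL}. For general hypergraphs, the traces and coefficients are expressed by counts of subhypergraphs in \cite{SQH,CC}. Bus\'e and Karasoulou \cite{BK} decomposed the resultant of any system which is equivariant under the symmetric group.

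Much less is known about the second problem. Bu, Zhou and Wei \cite{BZW} showed that some special hypergraphs are determined by their spectra; see also the questions in \cite{ACO}. Chen, Sun and Bu \cite{CSB} proposed to test the isomorphism of graphs by the spectra of associated hypergraphs. Using power hypergraphs, they did so for Smith's graphs and for certain pairs of cospectral trees. For $k=2$, C\'amara and Haemers \cite{CH} studied when a complete graph with some edges deleted is determined by its spectrum.

In this paper we show that adjacency tensors give a complete invariant of \emph{all} uniform hypergraphs. Let $F[t]$ be obtained from $F$ by replacing each vertex by $t$ copies. For $k\ge3$ and $t$ large in terms of $n$ and $k$, two $k$-uniform hypergraphs $F,F'$ on $n$ vertices are isomorphic if and only if $F[t]$ and $F'[t]$ are cospectral (Theorem \ref{main1}). We then obtain hypergraphs with no cospectral mate of any kind. If $N$ is large, the complete hypergraph on $N$ vertices with the edges of $F[t]$ deleted is determined by its spectrum, for every $F$, $k\ge4$ and $t\ge(2n)^{3k}$ (Theorem \ref{main2}). For $k\ge7$ no blow-up is needed if $F$ is the power of an arbitrary graph, for instance a starlike hypergraph (Theorem \ref{main3}).

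Throughout, $k\ge3$ and $q=k-1$. We write $[n]=\{1,\ldots,n\}$ and $\N=\{0,1,\ldots\}$, and $\one_U$ denotes the indicator vector of a set $U$.

\section{Preliminaries}

\subsection{Resultants}

The resultant of $n$ forms $G_1,\ldots,G_n$ of positive degrees $d_1,\ldots,d_n$ in $x=(x_1,\ldots,x_n)$ vanishes exactly when they have a common nonzero root. It is normalized by $\Res(x_1^{d_1},\ldots,x_n^{d_n})=1$.

\begin{lem}[{\cite[\S5]{Jou}}]\label{res}
Write $G=(G_1,\ldots,G_n)$ and $d=d_1\cdots d_n$.
\begin{enumerate}
\item[(i)] $\Res(G)$ is multiplicative in each $G_i$, and homogeneous of degree $d/d_i$ in its coefficients. Permuting the forms changes at most the sign.
\item[(ii)] Adding to $G_i$ a form of degree $d_i$ in the ideal of the other forms does not change $\Res(G)$.
\item[(iii)] $\Res(G(Mx))=\det(M)^d\Res(G)$ for every $n\times n$ matrix $M$.
\item[(iv)] If $G_n=x_n-l(x_1,\ldots,x_{n-1})$ is linear, then $\Res(G)$ is, up to sign, the resultant of $G_1,\ldots,G_{n-1}$ after the substitution $x_n=l$.
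\item[(v)] If $E=(E_1,\ldots,E_m)$ are forms in $x$ and $y=(y_1,\ldots,y_m)$ whose degrees have product $\delta$, then $\Res(G,E)=\Res(G)^\delta\,\Res(E(0,y))^d$.
\end{enumerate}
\end{lem}

\subsection{Hypergraphs}

A \emph{$k$-graph} is a finite simple $k$-uniform hypergraph. For a $k$-graph $H$ on $[n]$, put
\[
P_H(x)=\sum_{e\in E(H)}\prod_{v\in e}x_v,\qquad h_v=\frac{\partial P_H}{\partial x_v}.
\]
The \emph{characteristic polynomial} of $H$, that is, of its adjacency tensor, is
\[
\phi_H(\la)=\Res(\la x_v^q-h_v\colon v\in[n]).
\]
It is monic of degree $nq^{n-1}$, and its coefficient of codegree $k$ is $-k^{k-2}q^{n-k}|E(H)|$ \cite{CD}. Thus it determines the numbers of vertices and edges. Two $k$-graphs are \emph{cospectral} if their characteristic polynomials are equal. We say that $H$ is \emph{determined by its spectrum} if every $k$-graph cospectral with $H$ is isomorphic to $H$. We also use
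\[
\Phi_H(a_1,\ldots,a_n)=\Res(x_v^q-a_vh_v\colon v\in[n]),\qquad
L_H(s)=q^{-n}\log\Phi_H(s,\ldots,s).
\]
For given $n$, the power series $L_H$ and the polynomial $\phi_H$ determine each other. By Lemma \ref{res}(v), $L_H$ is additive over the components of $H$, and isolated vertices contribute $0$.

Let $F$ be a $k$-graph on $[n]$. Its \emph{blow-up} $F[t]$ has vertex set $[n]\times[t]$, and its edges are the $k$-sets which project onto edges of $F$. For $N\ge n$, we denote by $K_N-F$ the $k$-graph whose edges are the $k$-subsets of $[N]$ not in $E(F)$. The \emph{power} $G^{(k)}$ of a simple graph $G$ is obtained by adding $k-2$ new vertices to each edge.

The next lemma rests on the expansion of traces in subhypergraph counts \cite{SQH,CC}. We include the short argument that is needed.

\begin{lem}\label{poly}
Let $F,F'$ be $k$-graphs on $[n]$. If $F[t]$ and $F'[t]$ are cospectral for infinitely many $t$, they are cospectral for all $t\ge1$. If $K_N-F$ and $K_N-F'$ are cospectral for infinitely many $N$, they are cospectral for all $N\ge n$.
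\end{lem}

\begin{proof}
Give each edge of a $k$-graph $H$ a variable weight in $P_H$. The coefficient of $s^j$ in $L_H$ becomes a form of degree $j$ in the weights. To find the coefficient of one monomial, we may set the other weights to zero and discard isolated vertices. Hence the coefficient of $s^j$ in $L_H$ is a finite linear combination, independent of $H$, of the numbers of copies in $H$ of fixed $k$-graphs. These numbers are polynomials in $t\ge1$ for $H=F[t]$, and polynomials in $N\ge n$ for $H=K_N-F$.
\end{proof}

\subsection{A separation lemma}

Our formulas will be products of very many polynomials. The following lemma isolates a bounded number of them, by the orbit counting which proves Lucas' theorem.

Let $\Omega$ be a finite set, and let $R(s;\m)$ be a polynomial in $s$ and $\m=(m_\omega)_{\omega\in\Omega}$. For $X\in\C^r$ put
\[
R^*(s;X)=\prod_{g\colon[r]\to\Omega}R(s;X^g),\qquad\text{where }X^g_\omega=\sum_{i\colon g(i)=\omega}X_i .
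\]

\begin{lem}\label{sep}
Suppose that $R(s;\m)$ and $R'(s;\m)$ are nonzero in $\C[s]$ for all $\m\in\N^\Omega$, and that $R^*(s;\one_{[m]})$ and $R'^*(s;\one_{[m]})$ are proportional for all $m\ge1$. Then $R^*(s;X)$ and $R'^*(s;X)$ are linearly dependent over $\C$ for all $r\ge1$ and $X\in\C^r$.
\end{lem}

\begin{proof}
Fix $r$ and a prime $\ell>|\Omega|^r\max(\deg_sR,\deg_sR')$. Let each $X_i$ be a power of $\ell$, and split $[m]$, where $m=\sum X_i$, into blocks of sizes $X_i$. The group $\prod_i\mathbb Z/X_i\mathbb Z$ rotates the blocks. It acts on the maps $[m]\to\Omega$ and preserves the sizes of their fibres. Its fixed points are the maps constant on the blocks, and all other orbits have size divisible by $\ell$. Hence $R^*(s;\one_{[m]})$ is $R^*(s;X)$ times an $\ell$-th power, and likewise for $R'$.

So the multiplicities of any root in $R^*(s;X)$ and $R'^*(s;X)$ are congruent modulo $\ell$. Both are less than $\ell$, so they are equal. These points $X$ are Zariski dense in $\C^r$, and linear dependence is a closed condition.
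\end{proof}

\section{Product formulas for characteristic polynomials}

In this section $F$ is a $k$-graph on $[n]$ and $h_v=\partial P_F/\partial x_v$. As in \cite{BK}, we use symmetry to split some of the equations into linear factors.

\subsection{Blow-ups}

Let $\Theta$ be the group of $q$-th roots of unity.

\begin{prop}\label{blow}
For $\zeta\in\Theta^{n\times t}$, let $w_v(\zeta)$ be the sum of row $v$. Then
\[
\Phi_{F[t]}(s,\ldots,s)^{q^n}=\prod_{\zeta\in\Theta^{n\times t}}\Phi_F\bigl(sw_1(\zeta)^q,\ldots,sw_n(\zeta)^q\bigr).
\]
\end{prop}

\begin{proof}
The form of the vertex $(v,i)$ is $x_{v,i}^q-sh_v(S_1,\ldots,S_n)$, where $S_v=\sum_ix_{v,i}$. For $i\ge2$, subtracting the form of $(v,1)$ leaves $\prod_{\omega\in\Theta}(x_{v,i}-\omega x_{v,1})$. By Lemma \ref{res}, $\Phi_{F[t]}(s,\ldots,s)$ is the product of
\[
\Res\bigl(x_v^q-sh_v(w_1x_1,\ldots,w_nx_n)\colon v\in[n]\bigr),\qquad w=w(\zeta),
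\]
over all $\zeta$ whose first column consists of ones. The sign is fixed by $s=0$.

This factor equals $\Phi_F(sw_1^q,\ldots,sw_n^q)$. Indeed, by continuity we may assume that all $w_v\neq0$. Substituting $w_vx_v$ for $x_v$ in the forms $x_v^q-sw_v^qh_v(x)$ gives the displayed forms multiplied by $w_v^q$. Both operations multiply the resultant by $(w_1\cdots w_n)^{q^n}$. Finally, multiplying a row of $\zeta$ by an element of $\Theta$ does not change $w_v^q$.
\end{proof}

\subsection{Almost complete hypergraphs}

Put $u=1+(-1)^k\la$, and let $e_j$ denote the $j$-th elementary symmetric polynomial. For new variables $y=(y_1,\ldots,y_q)$ and $\m\in\C^q$, define forms $\sigma_j(x,y;\m)$ of degree $j$ in $(x,y)$ by
\[
\sum_{j\ge0}\sigma_j\tau^j=\prod_{i=1}^n(1+x_i\tau)\prod_{a=1}^q(1+y_a\tau)^{m_a}.
\]
Let $f_y(\xi)=\prod_{a=1}^q(\xi-y_a)$, and let $R_F(u;\m)$ be the resultant of the $n+q$ forms
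\begin{equation}\label{system}
uf_y(x_i)+(-1)^kh_i(x)\quad(i\in[n]),\qquad ue_j(y)-\sigma_j(x,y;\m)\quad(j\in[q]).
\end{equation}
It is a polynomial in $u$ and $\m$, and is symmetric in $\m$ up to sign.

\begin{prop}\label{cone}
Let $N=n+m$ and $\kappa=q(1+\frac12+\cdots+\frac1q)$. Then
\[
\phi_{K_N-F}(\la)^{q!}=\pm u^{q!\,q^{N-1}(m-\kappa)}\prod_{\substack{\m\in\N^q\\ m_1+\cdots+m_q=m}}R_F(u;\m)^{\binom{m}{m_1,\ldots,m_q}}.
\]
In particular, $R_F(u;\m)$ is nonzero in $\C[u]$ for every $\m\in\N^q$.
\end{prop}

\begin{proof}
Let $x=(x_1,\ldots,x_N)$ and $h_i=0$ for $i>n$. The derivative of $e_k(x)$ in $x_i$ is $\sum_{j=0}^q(-x_i)^{q-j}e_j(x)$. So the form of vertex $i$ of $K_N-F$, multiplied by $(-1)^k$, is
\[
ux_i^q+\sum_{j=1}^q(-1)^je_j(x)x_i^{q-j}+(-1)^kh_i .
\]
Adjoin the forms $ue_j(y)-e_j(x)$, $j\in[q]$. We have $\Res(e_1(y),\ldots,e_q(y))=\pm1$, because these forms have no common nonzero root over any field. By Lemma \ref{res}(v), the enlarged system has resultant $\pm\phi_{K_N-F}^{q!}\,u^{q!\,q^{N-1}\kappa}$.

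By Lemma \ref{res}(ii), we may replace the form of vertex $i$ by $uf_y(x_i)+(-1)^kh_i$. For each of the $m$ vertices $i>n$ this is $u\prod_a(x_i-y_a)$, and the factor $u$ contributes $u^{q!\,q^{N-1}}$. Choosing the factor $x_i-y_a$ at exactly $m_a$ of these vertices, for each $a$, gives $\pm R_F(u;\m)$ by Lemma \ref{res}(iv).
\end{proof}

\begin{exm}
For $n=0$ this is a formula for the complete $k$-graph; compare \cite{BK,Zh}. If also $k=3$, then $u=1-\la$ and the factors are, up to sign,
\[
(u-m_1m_2)(u-m_1)(u-m_2)+\tbinom{m_1}{2}(u-m_2)^2+\tbinom{m_2}{2}(u-m_1)^2 .
\]
For $N=3$ we recover the polynomial $\la^3(\la^3-1)^3$ of a single edge.
\end{exm}

\section{The spectrum of a blow-up}

For $X\in\C^r$ put $M_i(X)=q^{-r}\sum_{\zeta\in\Theta^r}(\zeta_1X_1+\cdots+\zeta_rX_r)^{qi}$, so that $M_0=1$.

\begin{lem}\label{moments}
The polynomials $M_1,\ldots,M_r$ are algebraically independent.
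\end{lem}

\begin{proof}
Let $E(\tau)=\sum_{i\ge0}\tau^i/(qi)!$. The multinomial theorem gives
\[
\sum_{i\ge0}M_i(X)\frac{\tau^i}{(qi)!}=\prod_{l=1}^rE(\tau X_l^q).
\]
For an integer $q\ge2$, the Mittag-Leffler function $E$ has only negative real zeros \cite{Pol}. Its order is $1/q<1$, so $E(\tau)=\prod_j(1+\tau/\beta_j)$ with $\beta_j>0$. Hence every coefficient $\kappa_i=(-1)^{i-1}i^{-1}\sum_j\beta_j^{-i}$ of $\log E$ is nonzero. The logarithm of the displayed series has coefficients $\kappa_i\sum_lX_l^{qi}$. For $i\in[r]$ these are algebraically independent, and they are polynomials in $M_1,\ldots,M_r$.
\end{proof}

For $\pi\in S_n$ write $a_\pi=(a_{\pi(1)},\ldots,a_{\pi(n)})$.

\begin{prop}\label{sym}
Let $F,F'$ be $k$-graphs on $[n]$. If $F[t]$ and $F'[t]$ are cospectral for all $t$, then
\begin{equation}\label{symeq}
\prod_{\pi\in S_n}\Phi_F(a_\pi)=\prod_{\pi\in S_n}\Phi_{F'}(a_\pi).
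\end{equation}
\end{prop}

\begin{proof}
Take $\Omega=\Theta^n$ and $R(s;\m)=\Phi_F(sw_1^q,\ldots,sw_n^q)$, where $w=\sum_\omega m_\omega\omega$. Define $R'$ from $F'$ in the same way. By Proposition \ref{blow}, Lemma \ref{sep} applies. All constant terms are $1$, so for every $r$ and $X\in\C^r$ the polynomial
\[
\prod_{Z\in\Theta^{n\times r}}\Phi_F\bigl(s(ZX)_1^q,\ldots,s(ZX)_n^q\bigr)
\]
is unchanged when $F$ is replaced by $F'$. Write $\log\Phi_F-\log\Phi_{F'}=\sum_\alpha b_\alpha a^\alpha$. Taking logarithms and summing over the rows of $Z$ independently, we get
\[
\sum_{|\alpha|=j}b_\alpha M_{\alpha_1}(X)\cdots M_{\alpha_n}(X)=0\qquad(j\ge1).
\]
By Lemma \ref{moments} with $r=j$, the sum of the $b_\alpha$ over each $S_n$-orbit is zero. This is \eqref{symeq}.
\end{proof}

\begin{lem}\label{embed}
If \eqref{symeq} holds, then every component $C$ of $F$ with at least one edge is isomorphic to a subhypergraph of $F'$.
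\end{lem}

\begin{proof}
For a positive vector $x$ on $V(C)$, put $a_v(x)=x_v^q/h_v(x)$ for $v\in V(C)$, and $a_v(x)=0$ otherwise. Extending $x$ by zero shows that $\Phi_F(a(x))=0$. Thus the product of the rational functions $\Phi_{F'}(a(x)_\pi)$ vanishes identically, and so does one of them. After relabelling $F'$, we have $\Phi_{F'}(a(x))=0$ for all $x$.

Fix $e\in E(C)$. Let $x_v=\varepsilon^{d(v)}$, where $d(v)$ is the distance from $v$ to $e$ and $0<\varepsilon<1$. For $v\in e$ we have $h_v(x)=1+O(\varepsilon)$. A vertex $v\notin e$ of $C$ lies in an edge with a vertex at distance $d(v)-1$, and all vertices of that edge have distance at most $d(v)$. Hence $h_v(x)\ge\varepsilon^{qd(v)-1}$ and $a_v(x)\le\varepsilon$. Letting $\varepsilon\to0$, we obtain $\Phi_{F'}(\one_e)=0$.

So there is a nonzero vector $x$, supported on $e$, with $x_v^q=\partial P_{F'}/\partial x_v$ for $v\in e$. If $e\notin E(F')$, all these derivatives vanish at $x$, which forces $x=0$. Hence $E(C)\subseteq E(F')$.
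\end{proof}

\begin{thm}\label{main1}
For every $k\ge3$ and $n$ there is $t_0$ with the following property. For any $k$-graphs $F,F'$ on $n$ vertices and any $t\ge t_0$,
\[
\phi_{F[t]}=\phi_{F'[t]}\quad\text{if and only if}\quad F\cong F'.
\]
\end{thm}

\begin{proof}
There are finitely many pairs $F,F'$. By Lemma \ref{poly}, it suffices to prove $F\cong F'$ when $F[t]$ and $F'[t]$ are cospectral for all $t$. Since $L$ is additive, this hypothesis is preserved when we delete the edges of a component of $F$ and of an isomorphic component of $F'$. We may therefore assume that $F$ and $F'$ have no isomorphic components other than isolated vertices.

Suppose that an edge remains. Among the components of both hypergraphs choose one with the most edges, say a component $C$ of $F$. By Proposition \ref{sym} and Lemma \ref{embed}, $C$ embeds in a component $C'$ of $F'$. By maximality the embedding covers all edges of $C'$, so $C\cong C'$, a contradiction.
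\end{proof}

\section{A recolouring game}

We now describe the information about $F$ which is contained in the spectra of the hypergraphs $K_N-F$.

\subsection{The series of a colouring}

A \emph{colouring} of a $k$-graph $F$ on $[n]$ is any map $c\colon[n]\to[q]$. Write $y_c=(y_{c(1)},\ldots,y_{c(n)})$. With $z=(-1)^k/u$, the first $n$ equations of \eqref{system} read
\begin{equation}\label{local}
f_y(x_i)+zh_i(x)=0\qquad(i\in[n]).
\end{equation}
For small $z$, every solution satisfies $\|x\|\le2\|y\|$ in the maximum norm. Otherwise a largest coordinate would give $2^{-q}\|x\|^q<|z|\,|E(F)|\,\|x\|^q$.

Suppose that $y$ has distinct coordinates. At $z=0$ the solutions are the vectors $y_c$, and they are nondegenerate. Near such a point $(y,0)$, the solutions are therefore exactly $q^n$ holomorphic branches $x^c(y,z)$, with $x^c(y,0)=y_c$. They are homogeneous of degree one in $y$. Put
\[
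g_y(\xi)=\int_0^\xi f_y,\qquad \gamma_a(y)=g_y(y_a),\qquad
W_c(y,z)=\sum_{i=1}^ng_y(x_i^c)+zP_F(x^c).
\]
The function $W_c$ is a power series in $z$ whose coefficients are rational in $y$.

\begin{Def}
Let $F,F'$ be $k$-graphs on $[n]$. A colouring $c$ of $F$ and a colouring $c'$ of $F'$ are \emph{equivalent} if $W_c=W_{c'}$. We call $F$ and $F'$ \emph{colour-equivalent} if every colouring of either is equivalent to a colouring of the other.
\end{Def}

\begin{lem}\label{read}
The map $\gamma=(\gamma_1,\ldots,\gamma_q)$ has invertible Jacobian at every $y$ with distinct nonzero coordinates. Equivalent colourings have the same number of vertices of each colour, and satisfy $P_F(y_c)=P_{F'}(y_{c'})$.
\end{lem}

\begin{proof}
Use the coefficients of $f_y=\xi^q+\sum_{j<q}b_j\xi^j$ as local coordinates. Since $f_y(y_a)=0$, we have $\partial\gamma_a/\partial b_j=y_a^{j+1}/(j+1)$, and this matrix is invertible. In particular the $\gamma_a$ are linearly independent. By \eqref{local}, $x^c$ is a critical point of $\sum g_y(x_i)+zP_F(x)$. Hence
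\[
W_c=\sum_a|c^{-1}(a)|\,\gamma_a(y)+zP_F(y_c)+O(z^2).\qedhere
\]
\end{proof}

\subsection{From spectra to colourings}

\begin{prop}\label{bridge}
Let $F,F'$ be $k$-graphs on $[n]$. If $K_N-F$ and $K_N-F'$ are cospectral for all $N\ge n$, then $F$ and $F'$ are colour-equivalent.
\end{prop}

\begin{proof}
\emph{Step 1. $R_F(u;\m)$ and $R_{F'}(u;\m)$ are linearly dependent for every $\m\in\C^q$.}
By Proposition \ref{cone} and Lemma \ref{sep}, with $\Omega=[q]$ and $r=q$, the nonzero polynomials $R_F^*(u;X)$ and $R_{F'}^*(u;X)$ are proportional for $X\in\N^q$. If $g$ is injective on the support of $X$, then $X^g$ is a permutation of $X$. Otherwise $X^g$ has smaller support. By induction on the size of the support, $R_F(u;X)$ and $R_{F'}(u;X)$ are proportional. The claim follows because $\N^q$ is Zariski dense.

\smallskip
\emph{Step 2. A base point.}
Put $p_j=\sum_ix_i^j+\sum_am_ay_a^j$. By Newton's identities, the last $q$ equations of \eqref{system} are equivalent to
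\begin{equation}\label{power}
p_j=\rho_j(u,y)\qquad(j\in[q]).
\end{equation}
Here $\rho_j$ is a polynomial, independent of $F$, whose leading term in $u$ is $u^je_1(y)^j$. Write $\m=u^q\mu$ and divide by $u^q$. If $z\to0$ while $x,y$ stay bounded, then \eqref{power} tends to
\begin{equation}\label{limit}
\sum_a\mu_ay_a^j=0\quad(1\le j<q),\qquad \sum_a\mu_ay_a^q=e_1(y)^q .
\end{equation}
We claim that there are $\mu^*\ne0$ and $y^*$ with the following properties. The coordinates of $y^*$ are distinct and nonzero. The solutions of \eqref{limit} at $\mu^*$ are exactly the multiples of $y^*$. The point $[y^*]\in\PP^{q-1}$ is a nondegenerate solution of the first $q-1$ equations.

For $\mu=(1,\ldots,1)$, the first $q-1$ equations have $(q-1)!$ projective solutions. They are represented by the orderings of $\Theta$, and are nondegenerate. For $\mu=(1,\ldots,1)+\varepsilon\nu$ with $\varepsilon$ small, the solutions are their deformations $y(\varepsilon)$. The first equation gives $e_1(y)=-\varepsilon\,\nu\cdot y$, so
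\[
J(y(\varepsilon)):=\frac{e_1(y(\varepsilon))^q}{\sum_a\mu_ay_a(\varepsilon)^q}=\frac{(-\varepsilon)^q}{q}\,(\nu\cdot y(0))^q+O(\varepsilon^{q+1}).
\]
For generic $\nu$ and small $\varepsilon\ne0$, these $(q-1)!$ numbers are distinct and nonzero. Take one of the solutions as $y^*$, and put $\mu^*=J(y^*)\mu$. This proves the claim.

\smallskip
\emph{Step 3. Matching the branches.}
Fix a colouring $c$ of $F$, and work near $([y^*],0)\in\PP^{q-1}\times\C$. With $x=x^c(y,z)$, the equations \eqref{power} form an invertible linear system for $\mu$. Its solution $\mu_c([y],z)$ is holomorphic, also at $z=0$, and $\mu_c([y^*],0)=\mu^*$. By nondegeneracy, $[y]\mapsto[\mu_c([y],0)]$ has a local holomorphic left inverse. Thus
\[
\theta_c\colon([y],z)\longmapsto([\mu_c([y],z)],z)
\]
is locally biholomorphic. The same holds for the maps $\mu_{c'}$ and $\theta_{c'}$ of each colouring $c'$ of $F'$.

By construction $R_F(u;u^q\mu_c)=0$ for $z\ne0$. A nonzero polynomial in $\m$ does not vanish at all the points $u^q\mu_c$, since its top homogeneous part does not vanish at all the points $\mu_c([y],0)$. So $R_F(\,\cdot\,;u^q\mu_c)$ is a nonzero polynomial for generic $([y],z)$. By Step 1 and continuity, $R_{F'}(u;u^q\mu_c)=0$ whenever $z\neq0$.

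Hence the system \eqref{system} for $F'$ has a nonzero root $(x',y')$ with the same $u$ and $\m$. As $\|x'\|\le2\|y'\|$, we may normalize $\|y'\|=1$. By compactness and Step 2, $[y']$ tends to $[y^*]$ as $([y],z)$ tends to $([y^*],0)$. Therefore $x'=x^{c'}(y',z)$ for some $c'$, and $([y'],z)=\theta_{c'}^{-1}\theta_c([y],z)$. Finitely many proper analytic subsets cannot cover an open set. So there are a single $c'$ and a holomorphic map $[y']=\psi([y],z)$, with $\psi([y^*],0)=[y^*]$, such that
\[
\mu_{c'}(\psi([y],z),z)=\mu_c([y],z)\quad\text{identically}.
\]

\smallskip
\emph{Step 4. We have $\psi([y],z)=[y]$ and $W_c=W_{c'}$.}
Fix a small $z\ne0$, and consider
\[
\Psi(x,y,\m)=\frac{\la}{k}p_k-\sigma_k+P_F(x).
\]
As a polynomial in $p_1,\ldots,p_k$, the form $\sigma_k$ satisfies $\partial\sigma_k/\partial p_j=(-1)^{j-1}\sigma_{k-j}/j$. At a root of \eqref{system} we have
\[
\la\xi^q-\sum_{j=0}^q(-\xi)^{q-j}\sigma_j=z^{-1}f_y(\xi).
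\]
It follows that, at such a root,
\begin{align*}
z\,d\Psi&=\sum_i\bigl(f_y(x_i)+zh_i\bigr)dx_i+\sum_am_af_y(y_a)\,dy_a+\sum_a\gamma_a(y)\,dm_a\\
&=\sum_a\gamma_a(y)\,dm_a .
\end{align*}
Since $\Psi$ is homogeneous in $(x,y)$, Euler's identity gives $\Psi=0$ at every root. So $\sum_a\gamma_a(y)\,dm_a=0$ along every holomorphic family of roots with $z$ fixed. The same is true for $F'$.

The map $[y]\mapsto\mu_c([y],z)$ is an immersion of a $(q-1)$-dimensional manifold into $\C^q$. Both $\gamma(y)$ and $\gamma(y')$ annihilate its tangent space, so they are proportional. The map $\gamma$ is homogeneous, and its Jacobian at $y^*$ is invertible by Lemma \ref{read}. Thus $[y]\mapsto[\gamma(y)]$ is defined and injective near $[y^*]$, and we may take $y'=y$.

The two roots now have the same $y$, $u$ and $\m$. By \eqref{power}, $\sum_ix_i^j=\sum_ix_i'^{\,j}$ for $j\le q$. Moreover, $\Psi-p_k/(kz)-P_F(x)$ is a polynomial in $p_1,\ldots,p_q$ which does not depend on $F$. So $\Psi=0$ gives
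\[
\tfrac1k\sum_ix_i^k+zP_F(x)=\tfrac1k\sum_ix_i'^{\,k}+zP_{F'}(x').
\]
Since $g_y(\xi)=\xi^k/k+\text{lower terms}$, we conclude that $W_c=W_{c'}$. The roles of $F$ and $F'$ are symmetric.
\end{proof}

\begin{cor}\label{criterion}
Let $F$ be a $k$-graph. Suppose that, after adding any number of isolated vertices to $F$, every $k$-graph colour-equivalent to it is isomorphic to it. Then $K_N-F$ is determined by its spectrum for all sufficiently large $N$.
\end{cor}

\begin{proof}
A $k$-graph cospectral with $K_N-F$ is of the form $K_N-F'$ with $|E(F')|=|E(F)|$. For large $N$ we may regard both $F$ and $F'$ as $k$-graphs on $[n]$, where $n=|V(F)|+k|E(F)|$. There are finitely many such $F'$. By Lemma \ref{poly} and Proposition \ref{bridge}, each $F'\not\cong F$ occurs for only finitely many $N$.
\end{proof}

\subsection{The moves}

Fix distinct colours $a,b$. The \emph{profile} of a vertex $i$ in a colouring $c$ is the polynomial obtained from $h_i(y_c)$ by setting $y_b=y_a$. It lists the edges at $i$ by the colours of their other vertices, with $a$ and $b$ identified. For a set $\mathcal P$ of polynomials, the \emph{move} $(a,b,\mathcal P)$ interchanges the colours $a$ and $b$ at all vertices whose profile lies in $\mathcal P$. It does not change these profiles, so it is an involution. The same move can be made on any coloured $k$-graph.

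\begin{lem}\label{game}
Applying the same move to equivalent colourings gives equivalent colourings.
\end{lem}

\begin{proof}
It suffices to treat $\mathcal P=\{Q\}$. Interchanging $y_a$ and $y_b$ in $W_c$ interchanges the two colours at all vertices, so the case $Q=0$ follows from the other cases. Let $Q\ne0$.

Choose generic values $\beta$ for $y_a=y_b$ and $y_d$ for $d\ne a,b$. Then the distinct polynomials among $0$, $Q$ and the profiles in the two hypergraphs take distinct values. Write $Q_i$ for the value of the profile of $i$, and $Q$ also for the value of $Q$. Put
\[
y_a=\beta+\delta,\qquad y_b=\beta-\delta,\qquad z=\delta^2w,\qquad r(\xi)=\prod_{d\ne a,b}(\xi-y_d).
\]
At the vertices of colour $a$ or $b$, substitute $x_i=\beta+\delta\eta_i$. The system \eqref{local} becomes
\begin{align*}
(\eta_i^2-1)\,r(x_i)+wh_i(x)&=0&&\text{if }c(i)\in\{a,b\},\\
((x_i-\beta)^2-\delta^2)\,r(x_i)+\delta^2wh_i(x)&=0&&\text{otherwise}.
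\end{align*}
For $\delta=0$ it is solved by $x_i=y_{c(i)}$ in the second line and $\eta_i^2=1-wQ_i/r(\beta)$ in the first. The Jacobian at this solution is triangular, and is invertible when no $\eta_i$ vanishes.

Take a loop in the $w$-plane, based at $0$, which avoids the points $r(\beta)/Q_i$ of both hypergraphs, winds once around $r(\beta)/Q$, and has winding number zero around the other points. For $\delta=0$, continuation along this loop changes the sign of $\eta_i$ exactly when $Q_i=Q$. By the implicit function theorem and compactness of the loop, the continuation persists for small $\delta\ne0$. At $w=0$, the values $\eta_i=\pm1$ and $x_i=y_{c(i)}$ solve the system for every $\delta$. So the continuation leads from the branch $x^c$ to the branch of the moved colouring.

Continuing the identity $W_c=W_{c'}$ along the loop proves the required identity for a Zariski dense set of $y$. The coefficients of both series are rational in $y$, so it holds identically.
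\end{proof}

\section{Hypergraphs determined by their spectra}

\subsection{Deleting a blow-up}

Call two vertices $i,j$ \emph{twins} if $h_i=h_j$. Twins lie in no common edge, and replacing a vertex of an edge by a twin gives an edge. Thus a $k$-graph is determined by the sizes of its twin classes and by the sets of $k$ classes whose union contains an edge.

\begin{thm}\label{main2}
Let $k\ge4$, let $F$ be any $k$-graph on $n$ vertices, and let $t\ge(2n)^{3k}$. Then $K_N-F[t]$ is determined by its spectrum for all sufficiently large $N$.
\end{thm}

\begin{proof}
Let $B$ be $F[t]$ with some isolated vertices added, and let $B'$ be colour-equivalent to $B$. By Corollary \ref{criterion}, it suffices to show $B\cong B'$.

Identify a vertex set $U$ with the colouring which is $1$ on $U$ and $2$ elsewhere, and call $h_i(\one_U)$ the \emph{value} of $i$. Colour $3$ is available because $q\ge3$. Apply a move $(1,3,\mathcal P)$ or $(2,3,\mathcal P)$ and count the vertices of colour $3$. This shows that equivalent sets $U,U'$ have the same number of vertices of each colour and profile, and hence of each colour and value. In particular $B'$ has at most $nt$ nonisolated vertices. If $V_1,\ldots,V_r$ are the twin classes of $B$, it also follows that every subset of $V(B')$ gives at most $r$ distinct values.

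There is $w\in\{0,\ldots,n^2\}^n$ at which the distinct polynomials among $0$ and the $\partial P_F/\partial x_v$ take distinct values. Indeed, the product of their differences has degree at most $n^2$ in each variable. Let $s=\lfloor t/(2n^2)\rfloor$, and let $U$ consist of $sw_v$ copies of each vertex $v$. Every set $V_j\setminus U$ is nonempty, and the values on different classes differ by at least
\[
s^q\ge\Bigl(\frac{t}{4n^2}\Bigr)^q>2q(nt)^{q-1}.
\]
Let $U'$ be equivalent to $U$, and let $V'_j$ be the set of vertices of $B'$ with the same value as $V_j$. Then $|V_j'|=|V_j|$ and $V_j'\setminus U'\ne\varnothing$.

Adding a vertex to $U'$, or removing one, changes each value by at most $(nt)^{q-1}$. After at most $q$ such changes, vertices in different sets $V'_j$ therefore still have different values. There are at most $r$ values, so the value is still constant on each $V_j'$. A multilinear polynomial of degree at most $q$ which vanishes on a Hamming ball of radius $q$ is zero. Hence the $V'_j$ are the twin classes of $B'$.

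Finally, let $J\subseteq[r]$ with $|J|=k$. One move $(2,3,\mathcal P)$ gives colour $3$ exactly to $\bigcup_{j\in J}V_j\setminus U$ in $B$, and to $\bigcup_{j\in J}V'_j\setminus U'$ in $B'$. Comparing the coefficients of $y_3^k$ in Lemma \ref{read}, we see that one of these sets contains an edge if and only if the other does. Thus $B\cong B'$.
\end{proof}

\subsection{The game on power hypergraphs}

From now on $k\ge7$. We use six of the $q$ colours, and rename them $0,1,\ldots,5$. Call a vertex \emph{inner} if its degree is at least $2$. A $k$-graph is the power of a graph exactly when any two edges share at most one vertex and each edge has at most two inner vertices. Its \emph{skeleton} is the simple graph on the inner vertices given by the edges with two inner vertices.

Let $H$ be a power hypergraph in which every edge has a \emph{type} in $\{1,\ldots,5\}$. A \emph{state} is a colouring with our six colours in which isolated vertices have colour $0$ and each vertex of degree one is coloured by the type of its edge. For an inner vertex $v$, let $\deg_\tau v$ be the number of edges of type $\tau$ at $v$. Let $n_{\tau,d}(v)$ be the number of these edges in which the other inner vertex has colour $d$ or does not exist.

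A \emph{program} is a finite sequence of moves. A set $X$ of inner vertices is \emph{controlled} if, for every $g$ in the alternating group $A_6$, some program acts on every state by applying $g$ to the colours on $X$ and changing nothing else. Let $B_d\cong A_5$ be the stabilizer of the colour $d$ in $A_6$. The use of commutators below follows Barrington \cite{Bar}.

\begin{lem}\label{control}
\begin{enumerate}
\item[(i)] The controlled sets form a Boolean algebra. It contains every set of inner vertices defined by a condition on $\deg_1v,\ldots,\deg_5v$.
\item[(ii)] If $Y$ is controlled, $g\in B_d$ and $S\subseteq\N$, then some program applies $g$, in every state, exactly at the vertices $v\in Y$ with $n_{\tau,d}(v)\in S$.
\item[(iii)] If $X$ is controlled, so is the set $N_\tau(X)$ of inner vertices outside $X$ which are joined to $X$ by an odd number of edges of type $\tau$.
\end{enumerate}
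\end{lem}

\begin{proof}
A profile determines the degree. So a program can apply any permutation of the colours at exactly the vertices of degree one. Use this to give colour $d$ to those vertices in the edges of type $\tau$, and let $a,b\ne d$. In the profile of an inner vertex $v$, an edge of type $\tau$ now has degree at least $k-2$ in $y_d$, while any other edge has degree at most $1$ in $y_d$. The edges of degree $k-1$ in $y_d$ are those counted by $n_{\tau,d}(v)$. Make a move at inner vertices, and then restore the vertices of degree one. In this way we can interchange $a$ and $b$ at the inner vertices satisfying any given condition on $(\deg v,\deg_\tau v,n_{\tau,d}(v))$.

(i) By composing such transpositions, every set defined by a condition on one $\deg_\tau v$ is controlled. This includes the set of all inner vertices, so complements of controlled sets are controlled. The commutator of $g$ on $X$ and $g'$ on $Y$ applies $[g,g']$ on $X\cap Y$ only. Since $A_6$ is perfect, intersections are controlled.

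(ii) Transpositions fixing $d$ do not change the numbers $n_{\tau,d}(v)$. Composing them proves the claim when $Y$ consists of all inner vertices. Now take commutators with elements of $B_d$ applied on $Y$, and use that $B_d$ is perfect.

(iii) Fix $d$ and an involution $g\in B_d$. For each colour $a$ choose $g_a\in A_6$ with $g_a(a)=d$. For $a=0,\ldots,5$ in turn, apply $g_a$ on $X$, apply $g$ at the inner vertices $v\notin X$ with $n_{\tau,d}(v)$ odd, and apply $g_a^{-1}$ on $X$. Over the six rounds, an edge of type $\tau$ from $v$ to $X$ is counted once, and any other edge at $v$ is counted zero or six times. So the program applies $g$ exactly on $N_\tau(X)$. Conjugating by permutations applied at all inner vertices, we obtain all conjugates of $g$. These generate $A_6$.
\end{proof}

\subsection{Deleting a power hypergraph}

A rooted spanning forest of a graph is \emph{normal} if every edge of the graph joins a vertex to one of its ancestors, as in depth-first search. A rooted spanning forest with the largest sum of depths is normal. Indeed, suppose that an edge joins incomparable vertices $v,v'$, where the depth of $v$ is at most that of $v'$. Making $v'$ the parent of $v$ then increases the sum.

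\begin{thm}\label{main3}
Let $k\ge7$ and let $G$ be any graph. Then $K_N-G^{(k)}$ is determined by its spectrum for all sufficiently large $N$.
\end{thm}

\begin{proof}
Let $F$ be $G^{(k)}$ with some isolated vertices added, and let $F'$ be colour-equivalent to $F$. By Corollary \ref{criterion}, it suffices to show $F\cong F'$.

\smallskip
\emph{Step 1. The initial colourings.}
Choose a rooted spanning forest $T$ of the skeleton of $F$ with the largest sum of depths. Put $\tau_1=1$, and for $j\ge2$ put $\tau_j=3$ or $4$ according as $j$ is even or odd. Give type $\tau_j$ to the edges of $T$ between depths $j-1$ and $j$. Give type $2$ to all other edges of $F$ containing a root, and type $5$ to the remaining edges. Let $c$ be the state in which all inner vertices have colour $0$, and let $c'$ be an equivalent colouring of $F'$.

Let $a\ne0$. The move interchanging $0$ and $a$ at the vertices of degree one leaves no vertex of colour $a$ in $F$, and hence none in $F'$. So the vertices of nonzero colour in $c'$ are exactly those of degree one. Since $P_F(y_c)=P_{F'}(y_{c'})$, each edge of $F'$ has at most two inner vertices, and its other vertices have a common colour. We call this colour its type. Then $F$ and $F'$ have equally many edges of each type.

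Two vertices of $F'$ lie in at most one common edge. To see this, colour them $1$ and all other vertices $0$, and compare the coefficient of $y_1^2y_0^{k-2}$ with that of an equivalent colouring of $F$. Hence $F'$ is a power hypergraph, and $c'$ is a state.

We apply Lemma \ref{control} to the disjoint union $H$ of $F$ and $F'$. Call a set of inner vertices \emph{balanced} if it has equally many vertices in $F$ and in $F'$. If a program, started from $(c,c')$, changes the colour from $0$ to $1$ exactly on $X$ and changes nothing else, then $X$ is balanced by Lemmas \ref{read} and \ref{game}. In particular controlled sets are balanced.

\smallskip
\emph{Step 2. A normal forest in $F'$.}
Define controlled sets
\begin{align*}
D_0&=\{v\text{ inner}\colon\deg v=\deg_1v+\deg_2v\},\\
D_j&=N_{\tau_j}(D_{j-1})\setminus(D_0\cup\cdots\cup D_{j-1})\qquad(j\ge1).
\end{align*}
An inner vertex of $F$ which is not a root has at most one edge to a root, by normality, so it is not in $D_0$. It follows that in $F$ the set $D_j$ consists of the vertices of depth $j$. By balance, the sets $D_j$ also partition the inner vertices of $F'$.

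For $j\ge1$, every vertex of $F'$ in $D_j$ has an edge of type $\tau_j$ to $D_{j-1}$. Choose one for each such vertex. The chosen edges form a rooted spanning forest $T'$ with the same layer sizes as $T$. By counting, they are all the edges of types $1,3,4$ in $F'$. Thus the largest sum of depths for $F'$ is at least that for $F$. Interchanging $F$ and $F'$ gives the reverse inequality. So $T'$ attains the maximum, and is normal.

Label each $v\in D_j$ by its degree and by the set of $i<j$ such that $v$ has a neighbour in $D_i$. By normality such a neighbour is the ancestor of $v$ in $D_i$, and it exists exactly when $v\in\bigcup_\tau N_\tau(D_i)$. Hence the set of vertices of $D_j$ with a given label is controlled. The labelled forest determines the skeleton, and the number of edges at each inner vertex which have no other inner vertex. Since $F$ and $F'$ have equally many edges and vertices, it remains to prove that $T$ and $T'$ are isomorphic as labelled rooted forests.

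\smallskip
\emph{Step 3. Comparing the forests.}
Call $X\subseteq D_j$ \emph{$j$-controlled} if it satisfies the definition of a controlled set on those states in which all inner vertices of depth greater than $j$ have colour $0$. Such sets are balanced. By the commutator argument, they form a Boolean algebra of subsets of $D_j$ containing the controlled subsets.

Let $X\subseteq D_{j+1}$ be $(j+1)$-controlled, and let $Y$ be the set of vertices of $D_j$ with exactly $l$ children in $X$. We claim that $Y$ is $j$-controlled. Let $d\ne0$ and $g\in B_d$, and start from a state with colour $0$ at all depths greater than $j$. First apply on $X$ an element of $A_6$ sending $0$ to $d$. The edges of type $\tau_{j+1}$ at a vertex $v\in D_j$ are exactly the edges to its children. So $n_{\tau_{j+1},d}(v)$ is now the number of children of $v$ in $X$, and Lemma \ref{control}(ii) lets us apply $g$ exactly on $Y$. Then undo the operation on $X$. This is possible because the depths greater than $j+1$ still have colour $0$. The groups $B_d$ with $d\ne0$ generate $A_6$, and the claim follows.

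The isomorphism class of the labelled subtree at a vertex is specified by its label and by the number of its children with each class of subtree. Only finitely many classes occur. By downward induction on $j$, the vertices of $D_j$ with a given class of subtree form a $j$-controlled set, and hence a balanced set. For $j=0$, this says that $T$ and $T'$ have the same labelled components with the same multiplicities.
\end{proof}

\section{Conclusion}

For $k\ge3$, a single adjacency spectrum, that of a large blow-up, determines every $k$-uniform hypergraph of a given order. The contrast with graphs is sharp. If $F,F'$ are nonisomorphic cospectral regular graphs, then $F[t]$ and $F'[t]$ are cospectral for all $t$, and so are $K_N-F[t]$ and $K_N-F'[t]$ for all $N$. In our arguments the difference is that the equation of a vertex has $k-1$ roots instead of one.

We have not estimated $t_0$ in Theorem \ref{main1}, or the thresholds for $N$ in Theorems \ref{main2} and \ref{main3}. The polynomials have exponential degree, so no efficient isomorphism test follows. Theorem \ref{main1} compares blow-ups with blow-ups, and we do not know whether $F[t]$ itself is determined by its spectrum for large $t$. Nor do we know whether $K_N-F$ is determined by its spectrum for every fixed $k$-graph $F$ and all large $N$. By Corollary \ref{criterion}, this would follow if colour-equivalent $k$-graphs were always isomorphic.

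\end{document}
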